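\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}
\usepackage{booktabs}
\usepackage{mathtools}

\newcommand{\feas}[1]{\textnormal{\textsc{Feas}}(#1)}
\newcommand{\thru}[1]{\textnormal{\textsc{Thru}}(#1)}
\newcommand{\Or}{\mathtt{Or}}
\newcommand{\CopyG}{\mathtt{Copy}}
\newcommand{\MergeG}{\mathtt{Merge}}
\newcommand{\load}{\mathtt{load}}
\newcommand{\pa}{\mathtt{parent}}
\newcommand{\lc}{\mathtt{left}}
\newcommand{\rc}{\mathtt{right}}
\newcommand{\Oh}{\mathcal{O}}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\set{\lbrace}{\rbrace}

\title{(In-)Tractability Results for Deadline Scheduling with Two Job Sizes}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Deadline Scheduling with Two Job Sizes}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Scheduling algorithms}
\keywords{Scheduling, Deadlines, Throughput, NP-Completeness, Subexponential Algorithms}
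\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
We study non-preemptive scheduling with integral release times and deadlines on identical machines when only two job sizes occur.
The complexity of this problem was raised by Simons and Warmuth in 1989.
It is known to be NP-complete if both sizes exceed $1$, and polynomial for sizes $1$ and $p$ on one machine.
We settle the remaining cases.
For every fixed $p\geq 2$, it is NP-complete to decide whether jobs of sizes $1$ and $p$ fit on two machines, and it is NP-hard to maximize the number of such jobs completed on one machine.
In particular, both problems are hard for sizes $1$ and $2$.
This completes the classification of feasibility and throughput maximization for every fixed set of sizes and every fixed number of machines.
Under the exponential time hypothesis, the reductions exclude running time $2^{o(\sqrt n)}$ for $n$ jobs.
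We nearly match this bound with a $2^{\Oh(\sqrt n\log n)}$-time algorithm for any two sizes and any fixed number of machines.
Finally, for sizes $1$ and $p$, one additional machine suffices to find a schedule in polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Scheduling with release times and deadlines is one of the basic problems of scheduling theory.
We are given $m$ identical machines and $n$ jobs.
Job $j$ has a size $p_j\geq 1$ and a window $[r_j,d_j)$ of length at least $p_j$, and all these numbers are integers.
To schedule $j$ means to run it on one machine during an interval $[s_j,s_j+p_j)\subseteq[r_j,d_j)$, and a machine runs at most one job at a time.
Deciding whether all jobs can be scheduled is strongly NP-complete already for $m=1$~\cite{GJ79}.
If all jobs have the same size, however, the problem is polynomial on one machine~\cite{GJST81} and on any number of machines~\cite{Simons83,SW89}.
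This paper determines where the boundary between these two results lies.

\subparagraph{Feasibility.}
For a finite set $Q$ of positive integers, let $\feas{m,Q}$ be the problem of deciding whether given jobs with sizes in $Q$ can all be scheduled on $m$ machines.
This is the decision version of $Pm\,|\,r_j,\,p_j\in Q\,|\,L_{\max}$.
The case of two sizes was posed as an open problem by Simons and Warmuth~\cite{SW89} and again by Sgall~\cite{Sgall12}.
Elffers and de Weerdt~\cite{EdW14} proved that $\feas{1,\set{q,p}}$ is strongly NP-complete for all fixed $p>q>1$.
Jobs of size $1$ behave differently, because they fit into any gap that the other jobs leave.
Indeed, $\feas{1,\set{1,p}}$ can be solved in polynomial time by linear programming~\cite{Sgall12}.
On parallel machines, sizes $1$ and $p$ are known to be hard when both $m$ and $p$ are part of the input~\cite{SW89}.
To our knowledge, the complexity of $\feas{m,\set{1,p}}$ was open for every fixed $m\geq2$ and $p\geq2$.

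\subparagraph{Throughput.}
In the problem $\thru{m,Q}$, or $Pm\,|\,r_j,\,p_j\in Q\,|\sum U_j$, we want to schedule as many jobs as possible.
It is polynomial for one size and fixed $m$, even with job weights~\cite{Baptiste99,BBKT04}, and it is at least as hard as $\feas{m,Q}$.
On a single machine, this leaves exactly the sets $Q=\set{1,p}$.
Since feasibility is easy for these sets, any hardness has to come from the choice of the rejected jobs.
We know of no earlier answer for any fixed $p\geq 2$.

\subparagraph{Results.}
We resolve both questions and give algorithms that complement the lower bounds.
\begin{itemize}
\item $\feas{m,\set{1,p}}$ is NP-complete for all fixed $m\geq2$ and $p\geq2$ (\cref{thm:feas}).
\item $\thru{m,\set{1,p}}$ is NP-hard for all fixed $m\geq1$ and $p\geq2$ (\cref{thm:thru}).
\item Neither problem can be solved in time $2^{o(\sqrt n)}$ unless the exponential time hypothesis (ETH) fails. For fixed $m$ and any two sizes, both can be solved in time $2^{\Oh(\sqrt n\log n)}$ (\cref{thm:exact}).
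\item For sizes $1$ and $p$, a schedule that uses at most one machine more than necessary can be found in polynomial time (\cref{thm:plusone}).
\end{itemize}
Exponential running times are stated up to a factor polynomial in the input length.
The first two items are the main contribution.
Together with the results quoted above, they classify $\feas{m,Q}$ and $\thru{m,Q}$ for all $m$ and $Q$ (\cref{cor:dichotomy}).

Our reduction follows a plan that Maack, Pukrop, and Rodriguez Rasmussen~\cite{MPR22} devised for makespan minimization with interval restrictions on the machines.
Pairs of jobs with nested intervals can carry information over long distances, because a counting argument forces them to the ends of their intervals.
This is the \emph{pyramid trick}, which they take from Maack and Jansen~\cite{MJ20}.
To make all connections nested, they reorder the information by bubble sort.
Every step then involves only two neighbors, so that small job sizes suffice.
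Their construction uses the sizes $1,\dots,7$ and encodes a bit by which of two sizes goes to which end.

We have only two sizes, and we encode a bit in the starting time of a job instead.
Here we use an idea of Elffers and de Weerdt~\cite{EdW14}, whose work is the closest to ours.
They introduced one nested family of inner and outer jobs for each size and coupled the two families through bins that hold one job of each size.
Our wire jobs and our relay gadget are of this form.
Their hardness gadgets, however, need both sizes to exceed $1$.
Our new ingredients are two gadgets that express a disjunction in the presence of unit jobs.
One uses two long jobs that overlap in time, and the other uses rejected long jobs.
Either of them is enough to carry out the transpositions of the sorting process.

\subparagraph{Related Work.}
The survey~\cite{Sgall12} covers the earlier work on throughput.
If the number of machines and the common size are part of the input, throughput maximization is NP-hard for equal sizes~\cite{HM25}.
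For a constant number of sizes and machines it has an approximation scheme~\cite{HRS20}, so \cref{thm:thru} cannot be strengthened to APX-hardness unless P${}={}$NP.
For recent approximation algorithms with arbitrary sizes see~\cite{AGTW26,CKKMOS26}, and for parameters that bound the length of the windows see~\cite{BNS17}.
The gate networks in our reduction are layered versions of the constraint graphs of Hearn and Demaine~\cite{HD05}, and our transposition is a crossover gadget in the tradition of Lichtenstein~\cite{Lichtenstein82}.

\section{Algorithms for Two Job Sizes}\label{sec:algorithms}

This section proves the two positive results.
In both, the sizes and $m$ may be part of the input.

\begin{theorem}\label{thm:exact}
Given $n$ weighted jobs with at most two distinct sizes, a maximum-weight subset that can be scheduled on $m$ machines can be found in time $2^{\Oh(m\sqrt n\log n)}$.
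\end{theorem}

\begin{theorem}\label{thm:plusone}
There is a polynomial-time algorithm that, given $m$ and jobs of sizes $1$ and $p$, either schedules all jobs on $m+1$ machines or correctly reports that they do not fit on $m$ machines.
\end{theorem}

For the first theorem, we decompose the jobs of each size in the manner of Baptiste~\cite{Baptiste99}.
This yields two trees, which together with the time axis form a planar graph.
The graph depends on the unknown solution, so we enumerate its possible separators, as is common in geometric algorithms (see, e.g.,~\cite{MP22}).
For the second theorem, we use a parallel-machine version of the linear programming approach of Sgall~\cite{Sgall12} and round prefix sums, as is done for equal sizes (see~\cite{DH11}).

\subparagraph{Preliminaries.}
We write $[k]=\set{0,\dots,k-1}$ and call an interval $[t,t+1)$ with $t\in\mathbb Z$ a \emph{cell}.
Since interval graphs are perfect, given starting times can be realized on $m$ machines if and only if at most $m$ jobs run at any time.
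Let $q_0,q_1$ be the two sizes, number the jobs by non-decreasing deadline, and set
\[\Theta=\set{r_j+aq_0+bq_1 \mid j,a,b\in[n]}.\]
We call a schedule of a subset of the jobs \emph{normal} if all starting times lie in $\Theta$ and if, for all scheduled jobs $i<j$ of equal size, $r_i\leq s_j$ implies $s_i\leq s_j$.

\begin{lemma}\label{lem:normal}
Every set of jobs that can be scheduled on $m$ machines has a normal schedule on $m$ machines.
\end{lemma}
\begin{proof}
Keep the order of the jobs on each machine and start every job as early as possible.
Then all starting times lie in $\Theta$.
If $i<j$ have equal size and $r_i\leq s_j<s_i$, exchange their machines and starting times.
This is feasible because $d_i\leq d_j$.
Each exchange increases $\sum_j j\cdot s_j$, so the process ends.
\end{proof}
In particular, we may assume throughout the paper that starting times are integers.

\subparagraph{Certificates.}
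Fix a number $N\leq n$ of jobs to be scheduled and call the elements of $[N]$ \emph{vertices}.
Also fix a root $\rho(q)\in[N]$ for each of the two sizes $q$.
There are $\Oh(n^3)$ such choices.
A \emph{record} for a vertex $v$ consists of
\begin{itemize}
\item a job $j_v$, a time $t_v\in\Theta$, and bounds $a_v,b_v\in\Theta\cup\set{-\infty,\infty}$;
\item two vectors $f_v,f'_v$, each with $m$ entries from $(\Theta+\set{q_0,q_1})\cup\set{-\infty}$;
\item pointers $\pa_v,\lc_v,\rc_v$, each of which is another vertex or undefined.
\end{itemize}
There are $n^{\Oh(m)}$ records.
A \emph{certificate} is a choice of one record per vertex such that the following conditions hold for all vertices $u\neq v$ and, in the case of (C1), for every vertex $v$.
\begin{description}
\item[(C1)] We have $a_v<r_{j_v}\leq t_v\leq\min\set{b_v,d_{j_v}-p_{j_v}}$.
The vector $f'_v$ arises from $f_v$ by replacing one entry that is at most $t_v$ with $t_v+p_{j_v}$.
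If $\pa_v$ is undefined, then $v=\rho(p_{j_v})$.
\item[(C2)] If $u=v+1$, then $f_u=f'_v$.
\item[(C3)] We have $\pa_u=v$ if and only if $u\in\set{\lc_v,\rc_v}$.
In that case $p_{j_u}=p_{j_v}$ and $j_u<j_v$.
Moreover, $(a_u,b_u)=(a_v,t_v)$ if $u=\lc_v$, and $(a_u,b_u)=(t_v,b_v)$ if $u=\rc_v$.
\end{description}
We say that $v$ \emph{names} $u$ if $|u-v|=1$ or $u$ is one of the pointers of $v$.
The \emph{graph} of a certificate joins each vertex to the vertices it names.

\begin{lemma}\label{lem:cert}
The jobs of a certificate are distinct and can be scheduled on $m$ machines.
Conversely, every nonempty set of jobs that can be scheduled is, for some $N$ and $\rho$, the job set of a certificate whose graph is planar.
\end{lemma}
\begin{proof}
Consider a certificate.
A parent pointer keeps the size and increases the job number.
Hence the vertices with jobs of size $q$, if there are any, form a binary tree with root $\rho(q)$, and a vertex and its proper ancestors have different jobs.
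The intervals $(a_u,b_u]$ of the two children of $v$ are disjoint subsets of $(a_v,b_v]$.
So two vertices of a tree, neither of which is an ancestor of the other, have jobs with different release times.
Thus all jobs are distinct.
Start $j_v$ at time $t_v$ on the machine whose entry is replaced in $f_v$.
By (C1) and (C2), the job lies in its window and starts after the previous job on this machine has ended.

Conversely, take a normal schedule.
Let $j_0,\dots,j_{N-1}$ be its jobs in order of starting time, with ties broken by increasing number, and let $t_v=s_{j_v}$.
Let $f_v$ and $f'_v$ list, for each machine, the last completion time among the first $v$ and $v+1$ jobs, respectively, with $-\infty$ for an unused machine.
For each size, build a tree on the vertices of that size as follows.
The root is the vertex with the largest job number, and its left and right subtrees are built recursively from the vertices before and after it.
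Give the root the bounds $(-\infty,\infty)$ and define the other bounds by (C3).

We claim that every job $i$ in the subtree of $v$ satisfies $a_v<r_i\leq s_i\leq b_v$.
This holds at the root.
A job $i$ in the left subtree of $v$ has $s_i\leq t_v$.
A job $i$ in the right subtree has $i<j_v$, hence $s_i>t_v$ by the tie-breaking rule, and hence $r_i>t_v$ by normality.
The claim follows by induction, and so we have a certificate.

To draw its graph, put the vertices on a line in their order.
Draw the edges of one tree as semicircles above the line and those of the other tree below it.
Among the vertices of its own tree, the edge from $v$ to its left child $u$ encloses exactly the right subtree of $u$.
Every tree edge at a vertex of this subtree stays in the subtree or ends at $u$.
The case of a right child is symmetric, so no two edges cross.
\end{proof}

\subparagraph{Searching for a Certificate.}
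By the theorem of Lipton and Tarjan~\cite{LT79}, the vertices of an $N$-vertex planar graph can be split into sets $S,A,B$ with $|S|=\Oh(\sqrt N)$, $|A|,|B|\leq 2N/3$, and no edge between $A$ and $B$.
List first $S$, then $A$ recursively, and then $B$ recursively.
Summing a geometric series shows that every prefix of this list contains at most $c\sqrt N$ vertices with a neighbor outside the prefix, where $c$ is an absolute constant.

\begin{proof}[Proof of \cref{thm:exact}]
For each choice of $N$ and $\rho$ we build an acyclic graph of states.
A state consists of a set $X\subseteq[N]$ that is a union of at most $c\sqrt n+1$ intervals, together with \emph{stored} records for at most $c\sqrt n$ vertices of $X$.
There are $n^{\Oh(m\sqrt n)}$ states.
A transition chooses a vertex $v\notin X$ and a record for it such that
\begin{itemize}
\item the record satisfies (C1);
\item every vertex of $X$ that $v$ names is stored;
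\item (C2) and (C3) hold, in both directions, between $v$ and every stored vertex.
\end{itemize}
It adds $v$ to $X$, stores its record, and deletes all stored records that name no vertex outside the new set $X$.
The transition exists if the result is a state, and its weight is the weight of $j_v$.
We compute a heaviest path from the state with $X=\emptyset$ to a state with $X=[N]$.

The records chosen along such a path form a certificate.
Indeed, let $u$ be added before $v$.
If $u$ is stored when $v$ is added, then the conditions for this pair are checked.
Otherwise neither vertex names the other, and the conditions hold trivially.

Conversely, take a certificate with a planar graph and add its vertices in the order described above.
At most $c\sqrt n$ records are stored at any time.
Unless $X=[N]$, every maximal interval of $X$ has an end that is adjacent to a vertex outside $X$ and is therefore stored.
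So the certificate corresponds to a path.
By \cref{lem:cert}, the best of these paths and the empty schedule is optimal.
\end{proof}

\subparagraph{Linear Program.}
We turn to sizes $1$ and $p\geq 2$ and call the respective jobs \emph{short} and \emph{long}.
Let $S(a,b)$ and $L(a,b)$ be the numbers of short and long jobs whose windows lie in $[a,b)$.
For $t\in\Theta$, a variable $x_t\geq0$ counts the long jobs that start at time $t$, and we set $x_t=0$ for all other integers $t$.
With $\load_x(t)=\sum_{t-p<s\leq t}x_s$, we require
\begin{align}
\load_x(t)&\leq m, \label{lp:cap}\\
\sum_{a\leq t\leq b-p}x_t&\geq L(a,b), \label{lp:long}\\
\sum_{a\leq t<b}\big(m-\load_x(t)\big)&\geq S(a,b) \label{lp:short}
\end{align}
for all $t\in\Theta$, all release times $a$, and all deadlines $b>a$.
The load can only increase at times in $\Theta$, so \eqref{lp:cap} then holds for all integers $t$.
The coefficient of $x_s$ in \eqref{lp:short} is minus the length of $[s,s+p)\cap[a,b)$, so the program can be written down in polynomial time.
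By \cref{lem:normal}, it is feasible if the jobs fit on $m$ machines.

\subparagraph{Placement of the Jobs.}
Suppose that each job in some set has an interval of admissible starting times, and that each integer time $t$ may be given to $c_t$ jobs.
By Hall's theorem, all jobs can be placed if every interval $I$, running from a first to a last admissible time, contains the intervals of at most $\sum_{t\in I}c_t$ jobs.
A placement is then found by scanning the times from left to right and always preferring the available job whose interval ends first~\cite{Glover67}.

\begin{proof}[Proof of \cref{thm:plusone}]
If the program is infeasible, we report that $m$ machines do not suffice.
Otherwise let $x$ be a solution and set $\bar x_t=\floor{\sum_{s\leq t}x_s}-\floor{\sum_{s<t}x_s}$.
On every interval, the sums of $\bar x$ and $x$ differ by less than $1$.
As the right-hand sides are integers, $\bar x$ satisfies \eqref{lp:cap} and \eqref{lp:long}.
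Hence the long jobs can be placed with $c_t=\bar x_t$.
Moreover, $m+1-\load_{\bar x}(t)>m-\load_x(t)$ for all $t$.
By \eqref{lp:short}, the short jobs can be placed with $c_t=m+1-\load_{\bar x}(t)\geq1$.
At most $m+1$ jobs then run in each cell.
The first scan only visits $\Theta$.
The second skips the times at which no job is available and places a job at every other time it visits.
So both take polynomial time.
\end{proof}

\section{Complexity Results}\label{sec:complexity}

Both hardness results start from \textsc{3-Sat}.
We may assume that every clause has exactly three literals, not necessarily distinct, and that every variable occurs both positively and negatively.
Under ETH, formulas with $M$ clauses cannot be decided in time $2^{o(M)}$~\cite{IPZ01}.
We first turn the formula into a layered network whose gates only join neighboring wires.
Then we represent the wires by two pyramids of jobs and the gates by short intervals of time.

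\subsection{Networks}\label{sec:networks}

A \emph{gate} has an ordered list of inputs and an ordered list of outputs, and it imposes a condition on their values in $\set{0,1}$.
We use the following gates.
\begin{itemize}
\item $\Or(i,o)$ has $i$ inputs and $o$ outputs. Some input must be $0$ or some output must be $1$.
\item $\CopyG$ has one input and two outputs. Both outputs must be at least the input.
\item $\MergeG$ has two inputs and one output. The output must be at least both inputs.
\end{itemize}
We call $\Or(1,1)$ a \emph{relay}. It requires that its output is at least its input.

A \emph{network} is a sequence of \emph{stages}, and each stage is a sequence of gates.
The first stage has no inputs, the last has no outputs, and each stage but the last has as many outputs as the next one has inputs.
A \emph{wire} joins the $h$-th output of a stage to the $h$-th input of the next stage.
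The network is \emph{satisfiable} if the wires can be given values that satisfy all gates.

Lowering an input never violates a gate.
Therefore, subdividing wires by relays does not affect satisfiability.
In one direction we give both parts the value of the wire, and in the other we give the wire the value of its first part.

\subparagraph{Transpositions.}
The four stages in \cref{tab:swap} exchange two neighboring wires $a$ and $b$.

\begin{table}[ht]
\centering
\caption{A transposition with inputs $a,b$. The last column shows the outputs of each stage when all relays, $\CopyG$ gates, and $\MergeG$ gates have the smallest possible outputs.}
\label{tab:swap}
\begin{tabular}{lll}
\toprule
Stage & Gates & Outputs\\ \midrule
1 & $\CopyG$, $\CopyG$ & $a,a,b,b$\\
2 & relay, $\MergeG$, $\Or(0,4)$, relay & $a,\ a\vee b,\ y_0,y_1,y_2,y_3,\ b$\\
3 & relay, $\Or(2,0)$, $\CopyG$, $\CopyG$, $\CopyG$, relay & $a,y_1,y_1,y_2,y_2,y_3,y_3,b$\\
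4 & $\Or(2,0)$, $\MergeG$, $\MergeG$, $\Or(2,0)$ & $y_1\vee y_2,\ y_2\vee y_3$\\
\bottomrule
\end{tabular}
\end{table}

\begin{claim}\label{claim:swap}
If all gates of a transposition with inputs $(a,b)$ are satisfied, then its outputs are componentwise at least $(b,a)$.
For all inputs $(a,b)$, the gates can be satisfied with outputs $(b,a)$.
\end{claim}
\begin{claimproof}
Let $y_0,\dots,y_3$ be the outputs of the $\Or(0,4)$ gate.
The value of every wire is at least its entry in the table.
If $a=1$, the $\Or(2,0)$ gates force $y_0=y_1=0$.
Then $y_2\vee y_3=1$, and the second output is $1$.
If $b=1$, they force $y_0=y_3=0$, and the first output is $1$.
For the second statement, use the values in the table with exactly one $y_i$ equal to $1$.
We take $i=0,1,2,3$ for $(a,b)=(0,0),(0,1),(1,1),(1,0)$, respectively.
\end{claimproof}

\subparagraph{Sorting.}
Consider a formula with $M$ clauses and variables $x_0,x_1,\dots$.
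The first stage of its network has one gate $\Or(0,3)$ per clause, whose outputs are labeled with the literals of the clause.
We sort these $3M$ labels into the order $x_0,\neg x_0,x_1,\neg x_1,\dots$ by exchanging neighbors, as in~\cite{MPR22}.
To keep the network small, we use odd-even transposition sort, the parallel form of bubble sort.
It needs $3M$ rounds, each consisting of disjoint exchanges of neighbors~\cite[Section~5.3.4]{Knuth98}.
A round becomes four stages, with a transposition for each exchanged pair and relays for the other wires.
Next, in at most $3M$ further stages of $\MergeG$ gates and relays, we merge neighboring wires with equal labels until one wire per literal remains.
The last stage has one gate $\Or(2,0)$ per variable, whose inputs are the wires of its two literals.
There are $\Oh(M)$ stages with $\Oh(M)$ gates each.

\begin{claim}\label{claim:sat}
This network is satisfiable if and only if the formula is satisfiable.
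\end{claim}
\begin{claimproof}
Given a satisfying truth assignment, give each labeled wire the value of its literal and complete the transpositions by \cref{claim:swap}.
This satisfies all gates.
Conversely, let all gates be satisfied.
For each clause, choose an output of its gate with value $1$.
By \cref{claim:swap}, the last wire of each chosen literal has value $1$.
Because of the last stage, no two chosen literals are complementary.
So they can all be made true.
\end{claimproof}

\subparagraph{Two Sides.}
Number the stages from $0$, and call the even stages \emph{left} and the odd stages \emph{right}.
A network is \emph{two-sided} if, apart from relays,
\begin{itemize}
\item left stages contain only the gates $\MergeG$, $\Or(2,1)$, and $\Or(0,k)$ with $1\leq k\leq4$, and
\item right stages contain only the gates $\CopyG$, $\Or(1,2)$, and $\Or(k,0)$ with $1\leq k\leq4$.
\end{itemize}
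It has \emph{type~I} if $\Or(2,1)$ and $\Or(1,2)$ do not occur.
It has \emph{type~II} if $\Or(0,k)$ and $\Or(k,0)$ occur only with $k=1$.

\begin{lemma}\label{lem:network}
Given a formula with $M$ clauses and one of the two types, we can compute in polynomial time a two-sided network of that type with $\Oh(M^2)$ gates that is satisfiable if and only if the formula is.
\end{lemma}
\begin{proof}
We start with the network from \cref{claim:sat}.
For type~II only, we first make two replacements.
We replace each $\Or(2,0)$ by $\Or(2,1)$ followed by $\Or(1,0)$, which admits the same inputs.
We replace each $\Or(0,k)$ by $\Or(0,1)$ followed by $k-1$ steps, each of which applies $\Or(1,2)$ to the last wire and relays to the others.
After every step, some wire has value $1$.
Conversely, every nonzero vector $(y_1,\dots,y_k)$ is reached through the vectors $(y_1,\dots,y_{i-1},y_i\vee\dots\vee y_k)$ for $i=1,\dots,k$.
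So this replacement admits the same outputs.
After padding with relays, each original stage has become four stages.

For both types, we then split every stage into a left and a right stage.
The left one keeps the gates that are allowed on the left and has a relay for each input of the other gates.
The right one keeps the other gates and has a relay for each output of the gates that were kept on the left.
This only subdivides wires.
Altogether, the number of gates grows by a constant factor.
\end{proof}

\subsection{From Networks to Schedules}\label{sec:schedules}

Fix $p\geq2$ and a two-sided network.
We construct an instance with sizes $1$ and $p$ on $m$ machines, where $m\geq1$ for type~I and $m\geq2$ for type~II.
We use negative times for convenience. They can be removed by a translation.

Call a wire \emph{short} if it leads from a left to a right stage, and \emph{long} otherwise.
Every $\CopyG$ or $\MergeG$ gate then has one short and two long wires.
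Given values for the wires, we say that a gate \emph{owns} its inputs of value $0$ and its outputs of value $1$.
Choosing a value for a wire is the same as choosing which of its two gates owns it.
In these terms, the conditions of the gates read as follows.

\begin{description}
\item[(G1)] An $\Or$ gate must own at least one of its wires.
\item[(G2)] A $\CopyG$ or $\MergeG$ gate must own its short wire or both of its long wires.
\end{description}

\subparagraph{Pyramid Trick.}
We place the left stages before time $0$ and the right stages after time $0$, with later stages farther from $0$.
The short wires then form one nested family of intervals, and the long wires form another.
A wire is represented by two jobs, one with a wide and one with a slightly narrower window.
Each gate has room for exactly one job per wire, and so the pyramid trick drives the jobs to the ends of the wires.
At most one end can use the extra room of the wide window.
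This end will own the wire.

\subparagraph{Gadgets and Order.}
To treat both sides at once, we measure time outwards from $0$.
For $x\geq0$, we say that the intervals $[x,x+q)$ and $[-x-q,-x)$ have \emph{position} $x$ on the right and left side, respectively.
This applies to cells and to scheduled jobs.

Each gate becomes a \emph{gadget}, which is a block of consecutive cells with the length given in \cref{tab:gadgets}.
On each side we arrange the gadgets outwards from $0$, ordered by stage and, within a stage, in the order of the gates.
Each gadget is preceded on its inner side by one separating cell.
The gadgets and the separating cells make up the time horizon, whose length we denote by $H$.
Within a gadget, we give positions relative to its innermost cell.

\begin{table}[ht]
\centering
\caption{The gadgets. We set $o_i=i(p+2)$ for $i\in[k]$. The number $\lambda$ is the intended number of long jobs in the gadget.}
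\label{tab:gadgets}
\small
\begin{tabular}{llllll}
\toprule
Gadget & Gates & Length & $\lambda$ & Long ports & Short ports\\ \midrule
Relay & $\Or(1,1)$ & $p+1$ & $1$ & $(0,0,1)$ & $(0,0,p)$\\
Fork & $\CopyG$, $\MergeG$ & $2p+1$ & $2$ & $(0,0,1)$, $(p,p,p+1)$ & $(0,0,2p)$\\
Overlap & $\Or(1,2)$, $\Or(2,1)$ & $p+2$ & $2$ & $(0,0,1)$, $(1,1,2)$ & $(0,1,p+1)$\\
Rejection & $\Or(0,k)$, $\Or(k,0)$ & $k(p+2)-1$ & $k$ & none & $(o_i,o_i,o_i+p)$\\
\bottomrule
\end{tabular}
\end{table}

Every cell has a \emph{capacity}, which is $1$ with the following exceptions.
\begin{itemize}
\item The separating cells have capacity $0$.
\item In an overlap gadget, the cells $1,\dots,p$ have capacity $2$.
\item In a rejection gadget, the cells $o_i-1$ with $1\leq i<k$ have capacity $0$.
They divide the gadget into $k$ \emph{compartments} of length $p+1$, which begin at the positions $o_i$.
\end{itemize}

A gadget has one short or long \emph{port} for each short or long wire of its gate.
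Ports of the same kind are assigned to the wires in order.
A port is a triple $(\alpha,\theta,\beta)$ of positions with $\alpha\leq\theta<\beta$.
It is meant to hold one job at a position between $\alpha$ and $\beta$.
We call the port \emph{inner} if this position is at most $\theta$, and \emph{outer} otherwise.

Every wire has one port on each side.
Order the wires of one kind by the stage they leave and then by their place among its outputs.
On both sides, their ports appear in this same order.
Hence \cref{tab:gadgets} gives the following property, in positions measured from time $0$.
\begin{description}
\item[(P)] Let $w$ precede $w'$ among the wires of one kind, and let $(\alpha,\theta,\beta)$ and $(\alpha',\theta',\beta')$ be their ports on the same side. Then $\beta\leq\alpha'$.
\end{description}

\subparagraph{Jobs, Sizes, and Windows.}
There are three groups of jobs.
\begin{itemize}
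\item Blocking jobs: For each cell of capacity $c$ there are $m-c$ short jobs whose window is this cell.
\item Private jobs: An overlap gadget has one short job whose window is the whole gadget.
A rejection gadget has $k-1$ long \emph{roaming} jobs whose window is the whole gadget.
It also has, for each $i\in[k]$, one long \emph{fixed} job whose window has length $p$ and position $o_i$.
\item Wire jobs: Consider a wire with left port $(\alpha_L,\theta_L,\beta_L)$ and right port $(\alpha_R,\theta_R,\beta_R)$, in positions measured from time $0$.
Let $q=1$ if the wire is short and $q=p$ if it is long.
There are two jobs of size $q$, a \emph{narrow} one with window $[-\theta_L-q,\theta_R+q)$ and a \emph{wide} one with window $[-\beta_L-q,\beta_R+q)$.
\end{itemize}
Thus, on either side, the narrow job may take any position up to $\theta$, and the wide job any position up to $\beta$.
All windows lie within the horizon.
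For fixed $m$ and $p$, both $H$ and the number of jobs are linear in the number of gates.

Let $U$ be the number of all short jobs, and let $\Lambda$ be the sum of $\lambda$ over all gadgets.
We call a schedule \emph{full} if it contains at least $U+\Lambda$ jobs.

\subparagraph{Analysis.}
We begin by comparing the load with the available time.

\begin{claim}\label{claim:count}
A full schedule contains all short jobs and has no idle time within the horizon.
Every gadget contains exactly $\lambda$ long jobs, and every compartment contains exactly one.
\end{claim}
\begin{claimproof}
The four gadgets have total capacities $p+1$, $2p+1$, $2p+2$, and $k(p+1)$.
In each case this equals $p\lambda$ plus the number of short ports plus the number of short private jobs.
There are as many short ports as short wire jobs, so $mH=U+p\Lambda$.

Suppose a full schedule has $u\leq U$ short and $\ell$ long jobs.
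Then $u+\ell\geq U+\Lambda$ and $u+p\ell\leq U+p\Lambda$.
Since $p\geq 2$, subtracting gives $\ell\leq\Lambda$.
Hence $u=U$ and $\ell=\Lambda$, and there is no idle time.

In particular, all blocking jobs are scheduled.
So the other jobs respect the capacities, and no long job meets a cell of capacity $0$.
A relay gadget or a compartment holds at most one long job because $p+1<2p$.
A fork gadget has capacity $2p+1<3p$, and so does an overlap gadget once its private job is subtracted.
These gadgets hold at most two long jobs.
As $\ell=\Lambda$, all these bounds are attained.
\end{claimproof}

\begin{claim}\label{claim:ports}
In a full schedule, there is a bijection between the wire jobs and the ports such that each port $(\alpha,\theta,\beta)$ holds a job of its kind, on its side, at a position between $\alpha$ and $\beta$.
In a fork gadget, the short port or both long ports are outer.
Every other gadget has at least one outer port.
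\end{claim}
\begin{claimproof}
We apply \cref{claim:count} to each gadget, ignoring the blocking jobs.
Private jobs cannot leave their gadgets, so all jobs that we assign to ports below are wire jobs.

In a relay gadget, the long and the short job have positions $(0;p)$ or $(1;0)$.
In a fork gadget, the two long jobs and the short job have positions $(0,p;2p)$, $(0,p+1;p)$, or $(1,p+1;0)$.
We assign the jobs to the ports in this order, and the statements on outer ports follow.

In an overlap gadget, the two long jobs have positions $x\leq x'$ in $\set{0,1,2}$.
The cells $0$ and $p+1$ have capacity $1$, so $x\in\set{0,1}$ and $x'\in\set{1,2}$.
We assign these jobs to the first and second long port.
The remaining two units of capacity are used by the private job and by one short wire job, which we assign to the short port.
If both long ports are inner, then $(x,x')=(0,1)$, and the remaining capacity lies in the cells $p$ and $p+1$.
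Since $p>1$, the short port is then outer.

Each compartment of a rejection gadget contains one short job, which we assign to its port.
We have now assigned distinct wire jobs to all ports.
There are as many wire jobs as ports, so this is a bijection.
In particular, the $k$ long jobs in a rejection gadget are not wire jobs.
At most $k-1$ of them are roaming jobs, so some compartment $i$ contains its fixed job.
The short job of this compartment has position $o_i+p$, and its port is outer.
\end{claimproof}

The next claim is the pyramid trick.

\begin{claim}\label{claim:pyramid}
In a full schedule, no wire has two outer ports.
\end{claim}
\begin{claimproof}
Suppose that both ports of a wire $w$ are outer, and that $h$ wires of the same kind precede $w$.
Call a position \emph{near} if it is at most the value $\theta$ of the port of $w$ on that side.
The narrow job of $w$ has a near position.
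By (P), so do the $2h$ jobs of the preceding wires.
The jobs at the ports of $w$ do not have near positions, by assumption.
Neither do the jobs at the ports of later wires, by (P) and because $\theta<\beta$.
Hence $2h+1$ jobs are assigned to the $2h$ ports of the preceding wires, which contradicts \cref{claim:ports}.
\end{claimproof}

\begin{lemma}\label{lem:main}
The instance has a full schedule if and only if the network is satisfiable.
\end{lemma}
\begin{proof}
Take a full schedule.
If a wire has an outer port, let the gate of this port own it.
This is well defined by \cref{claim:pyramid}.
Choose the owners of the remaining wires arbitrarily.
Then (G1) and (G2) hold by \cref{claim:ports}.

Conversely, let the owners satisfy (G1) and (G2).
For each $\Or$ gate, select one port whose wire it owns.
For each other gate, select its short port if it owns the short wire, and both long ports otherwise.
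We fill each gadget so that exactly the selected ports are outer.
As before, we list the positions of long jobs before those of short jobs.
\begin{itemize}
\item In a relay gadget, use $(0;p)$ if the short port is selected, and $(1;0)$ otherwise.
\item In a fork gadget, use $(0,p;2p)$ if the short port is selected, and $(1,p+1;0)$ otherwise.
\item In an overlap gadget, use $(0,1;p)$, $(1,1;0)$, or $(0,2;1)$ if the short port, the first long port, or the second long port is selected.
The private job goes to position $p+1$, $p+1$, or $p$, respectively.
\item In a rejection gadget with selected port $i$, put the fixed job at $o_i$ and the short job at $o_i+p$.
In each other compartment $i'$, put a roaming job at $o_{i'}+1$ and the short job at $o_{i'}$.
\end{itemize}
All capacities are respected, so the blocking jobs can be added.
For each wire, the port of its owner receives the wide job.
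The other port is not selected, so it is inner, and it receives the narrow job.
Thus all these jobs lie in their windows.
The schedule contains all short jobs and $\Lambda$ long jobs, so it is full.
\end{proof}

\subsection{Feasibility and Throughput}\label{sec:theorems}

The two types of networks now yield the two main results.

\begin{theorem}\label{thm:feas}
For all fixed $m\geq2$ and $p\geq2$, the problem $\feas{m,\set{1,p}}$ is strongly NP-complete.
It cannot be solved in time $2^{o(\sqrt n)}$ unless ETH fails.
\end{theorem}
\begin{proof}
Membership in NP is clear.
Apply the construction to the network of type~II from \cref{lem:network}.
All its rejection gadgets have $k=1$, so each has one fixed job and no roaming job.
Every other gadget has $\lambda$ long ports, and there are as many long wire jobs as long ports.
Hence the instance has exactly $U+\Lambda$ jobs, and a schedule is full if and only if it contains all of them.
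By \cref{lem:network,lem:main}, such a schedule exists if and only if the formula is satisfiable.
The horizon and the number $n$ of jobs are $\Oh(M^2)$.
So an algorithm with running time $2^{o(\sqrt n)}$ would decide the formula in time $2^{o(M)}$.
\end{proof}

\begin{theorem}\label{thm:thru}
For all fixed $m\geq1$ and $p\geq2$, the problem $\thru{m,\set{1,p}}$ is strongly NP-hard.
It cannot be solved in time $2^{o(\sqrt n)}$ unless ETH fails.
\end{theorem}
\begin{proof}
Use the network of type~I.
It has no overlap gadget, so all capacities are at most $1$ and the construction works for every $m\geq 1$.
By \cref{lem:network,lem:main}, the maximum throughput is at least $U+\Lambda$ if and only if the formula is satisfiable.
The horizon and the number of jobs are again $\Oh(M^2)$.
\end{proof}

With one machine and no rejected jobs, only relay gadgets, fork gadgets, and rejection gadgets with $k=1$ are available.
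Their conditions form a \textsc{2-Sat} formula, which is consistent with the algorithm of Sgall~\cite{Sgall12}.
This is the only tractable case with more than one size.

\begin{corollary}\label{cor:dichotomy}
Fix $m\geq1$ and a nonempty finite set $Q$ of positive integers.
\begin{enumerate}
\item $\feas{m,Q}$ is polynomial if $|Q|=1$, or if $m=1$ and $Q=\set{1,p}$ for some $p$. Otherwise it is NP-complete.
\item $\thru{m,Q}$ is polynomial if $|Q|=1$. Otherwise it is NP-hard.
\end{enumerate}
\end{corollary}
\begin{proof}
The algorithms are those of~\cite{Simons83,Sgall12,BBKT04}.
If $Q$ contains sizes $p>q>1$, we start from the strongly NP-complete problem $\feas{1,\set{q,p}}$~\cite{EdW14}.
We cover its time horizon, which has polynomial length, by consecutive intervals of length $q$.
For each interval we add $m-1$ jobs of size $q$ with this window.
This leaves one machine for the original jobs at all times, so both problems are hard.
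The only other sets with $|Q|\geq2$ are the sets $\set{1,p}$, for which we use \cref{thm:feas,thm:thru}.
\end{proof}

\begin{corollary}\label{cor:machmin}
For sizes $1$ and $p$ with fixed $p\geq2$, the minimum number of machines can be approximated within a factor of $3/2$ in polynomial time.
No smaller factor is possible unless P${}={}$NP.
\end{corollary}
\begin{proof}
First test with the algorithm of~\cite{Sgall12} whether one machine suffices.
If not, apply \cref{thm:plusone} for $m=2,3,\dots$ until it returns a schedule.
The optimum is at least the final value of $m$, and we use at most $m+1\leq 3m/2$ machines.
An algorithm with a smaller factor would decide $\feas{2,\set{1,p}}$.
\end{proof}

\section{Conclusion}

For a fixed number of machines and a fixed set of sizes, the complexity of feasibility and throughput maximization is now known in all cases.
Some finer questions remain.
For two sizes, a factor of $\log n$ separates the exponents of our upper and lower bounds, and we do not know whether the dependence on $m$ in \cref{thm:exact} is necessary.
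A third size adds a third tree to the certificates, so their graphs need no longer be planar.
It would be interesting to determine the best running time in that case.
Finally, \cref{thm:plusone} relaxes the number of machines.
One may also ask for the smallest extension of the deadlines that makes sizes $1$ and $p$ tractable without an additional machine.

\end{document}
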